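# A kernel smoothing criterion for the Gaussian approximation of density estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density estimation is asymptotically equivalent to a Gaussian experiment for regular classes of bounded metric dimension and for univariate Hölder classes with the Donsker property. This suggests that metric entropy decides whether a Gaussian approximation exists. We show that it does not, and that the relevant quantity is the smallest pointwise variance of a kernel estimator with bias $o(n^{-1/2})$. On $n^{-1/2}$-neighborhoods, the white noise approximation holds if this variance vanishes. Under a mild resolution condition, no Gaussian shift approximation exists if it grows faster than $\log n$. Neither order can be improved. We then show that the metric dimension in Le Cam's approximation theorem may grow like $(2-\varepsilon)\log n/\log\log n$, and that the constant $2$ is sharp. As an example, densities on $[0,1]^d$ given by shallow ReLU networks of fixed size admit a Gaussian approximation if and only if $d\le2$.

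## 1 Introduction

Much of nonparametric theory is developed in the Gaussian white noise model and then carried over to samples. Asymptotic equivalence in the sense of Le Cam justifies this for all decision problems with bounded loss. For density estimation, there are two classical results. Le Cam [13] obtained Gaussian approximations under a Lindeberg-type condition and a bound on the metric dimension of the parameter space. Nussbaum [15] proved equivalence with white noise for densities on $[0,1]$ that are bounded away from zero and have Hölder smoothness $\beta>1/2$. Equivalence fails for $\beta\le 1/2$ [7], exactly when the Hölder ball ceases to be a Donsker class.

Both assumptions restrict the size of the class, and estimation rates are known to be governed by metric entropy [3, 12]. It is therefore natural to ask whether an entropy condition implies asymptotic equivalence, and if not, which condition does. To our knowledge, these questions have remained open. They matter in particular for single-index models, compositions and neural networks, which have small entropy but are far from linear.

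We phrase our answer in terms of a conversion similar to that of Bos and Schmidt-Hieber [5]. They split the sample, use a severely undersmoothed kernel estimator as the response in a regression problem, and control the resulting dependence by Poissonization. Their purpose is a risk bound for neural network estimators. We let the kernel be arbitrary and show that a Gaussian approximation exists essentially when this conversion can be carried out with negligible bias.

The main contribution is Theorem 3.1, which gives this criterion for local experiments on any standard Borel sample space. Its converse part constructs a smoothing kernel from any randomization that turns Gaussian data into a sample. Theorem 3.4 extends the sufficient condition to global experiments. Theorem 3.6 shows that Le Cam's bounded dimension can be relaxed up to $2\log n/\log\log n$ and no further. Finally, we exhibit fixed classes with polynomial covering numbers that admit no Gaussian shift approximation. Thus no Donsker-type entropy condition suffices.

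Section 2 introduces the experiments and the conversion. The results are stated in Section 3 and applied in Section 4. Earlier work is discussed in Section 5, and the remaining sections contain the proofs.

### 1.1 Notation

Throughout, $(\mathcal X,\mu)$ is a standard Borel probability space, which may depend on $n$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$ and $|\cdot|$ for other Hilbert norms. For fixed $A\ge1$, $\mathcal D(A)$ is the set of $\mu$-densities with $1/A\le f\le A$. On this set, the Hellinger distance $h(f,f')=\|\sqrt f-\sqrt{f'}\|$ satisfies
$$\frac{\|f-f'\|}{2\sqrt A}\le h(f,f')\le\frac{\sqrt A\,\|f-f'\|}{2}.\tag{1.1}$$
A kernel is a measurable function $K$ on $\mathcal X^2$ with $K(x,\cdot)\in L^2(\mu)$, and $Ku(x)=\int K(x,y)u(y)\,\mu(dy)$. Total variation is the supremum over events, and $\Phi$ is the standard normal distribution function. The constant $C$ may change between occurrences. It depends only on $A$ and, in examples, on the fixed parameters of the class.

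## 2 Conversion into a regression problem

For $\mathcal F\subseteq\mathcal D(A)$, we consider three experiments with parameter $f\in\mathcal F$. In $\mathcal E_n(\mathcal F)$ we observe i.i.d. variables $X_1,\dots,X_n$ with density $f$. In $\mathcal P_t(\mathcal F)$ we observe a Poisson process with intensity $tf\mu$. In $\mathcal G_t(\mathcal F)$ we observe
$$dY=2\sqrt f\,d\mu+t^{-1/2}dW,$$
where $W$ is white noise on $(\mathcal X,\mu)$. In all three models, with sample size $t$, the laws under $f$ and $f'$ satisfy
$$\text{Hellinger affinity}\le e^{-th^2(f,f')/2},\qquad \text{total variation}\le\sqrt t\,h(f,f').\tag{2.1}$$
For Poisson processes this holds for arbitrary finite intensities.

The deficiency of $(P_f)$ with respect to $(Q_f)$ is $\inf_T\sup_f\|TP_f-Q_f\|_{\rm TV}$, where $T$ ranges over Markov kernels. The Le Cam distance $\Delta$ is the larger of the two deficiencies. We use the randomization criterion [20]: for dominated experiments on standard Borel spaces, $\Delta$ is the supremum of the absolute difference of Bayes risks over finitely supported priors, finite action sets and losses with values in $[0,1]$.

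A Gaussian shift experiment consists of observing $\theta_f+Z$, where $Z$ is a sequence of independent standard normal variables and $f\mapsto\theta_f\in\ell^2$ is arbitrary. The white noise model is an example. We call $(\mathcal F_n)$ *asymptotically Gaussian* if $\Delta(\mathcal E_n(\mathcal F_n),\mathcal N_n)\to0$ for some Gaussian shift experiments $\mathcal N_n$. This property passes to subclasses.

The conversion has two steps.

**Step 1:** Compute a pilot estimate $f_0\in\mathcal F$ from an independent part of the data.

**Step 2:** Choose a kernel $K$, possibly depending on $f_0$, and form the responses
$$Y(x)=f_0(x)+\frac1n\sum_{i=1}^nK(x,X_i)-Kf_0(x).$$

The response $Y(x)$ is a noisy version of $f(x)$. Its bias is $Ku(x)-u(x)$, where $u=f-f_0$, and its variance is at most $A\|K(x,\cdot)\|^2/n$. We ask how small the variance can be if the bias is to be statistically invisible.

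**Definition 2.1.** For $\mathcal U\subseteq L^2(\mu)$ and $\delta\ge0$, the *smoothing variance* is
$$v_n(\mathcal U,\delta)=\inf\Big\{\sup_x\frac{\|K(x,\cdot)\|^2}{n}\ :\ \sup_{u\in\mathcal U}\|u-Ku\|\le\frac{\delta}{\sqrt n}\Big\}.$$
The *resolution* $J_n(\mathcal U,\delta)$ is the infimum of all $J$ for which some partition into cells of measure at least $1/J$ satisfies $\sup_{u\in\mathcal U}\|u-\Pi u\|\le\delta/\sqrt n$. Here $\Pi$ averages over the cells, and $\inf\emptyset=\infty$.

The condition $v_n\to0$ says that the number of observations in a smoothing window tends to infinity, however slowly. The kernel of [5] has about $\log n$ observations per window. Histograms show that $v_n\le J_n/n$ always holds.

## 3 Main results

We begin with local experiments. No assumption is made on their entropy.

**Theorem 3.1.** *Let $\mathcal F_n\subseteq\mathcal D(A)$, $f_{0,n}\in\mathcal F_n$ and $\mathcal U_n=\mathcal F_n-f_{0,n}$. Assume that $\sup_{u\in\mathcal U_n}\|u\|=O(n^{-1/2})$.*

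*(i) If $v_n(\mathcal U_n,\delta)\to0$ for every $\delta>0$, then $\Delta(\mathcal E_n(\mathcal F_n),\mathcal G_n(\mathcal F_n))\to0$.*

*(ii) If $(\mathcal F_n)$ is asymptotically Gaussian, then there are $\delta_n\to0$ such that, for all $\delta\ge0$,*
$$v_n(\mathcal U_n,\delta+\delta_n)\le2A^3\log\Big(1+\frac{A\,J_n(\mathcal U_n,\delta)}{n}\Big).$$

Thus a Gaussian approximation improves the trivial bound $J_n/n$ to its logarithm. Suppose that the densities lie in a Hölder ball on $[0,1]^d$ of any positive smoothness. Then $J_n$ is polynomial in $n$, so $v_n=o(1)$ for every $\delta>0$ is sufficient and $v_n=O(\log n)$ for every $\delta>0$ is necessary. This gap is a feature of the problem.

**Proposition 3.2.** *There are classes on $[0,1]$ as in Theorem 3.1, with $A=2$ and $J_n(\mathcal U_n,0)\le n^2$ for large $n$, of each of the following types.*

*(i) Given $\lambda\ge4$, we have $v_n(\mathcal U_n,0)\le1/\lambda$, but the classes are not asymptotically Gaussian.*

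*(ii) Given $\lambda_n\to\infty$ with $\lambda_n\le\log n$, we have $v_n(\mathcal U_n,1/2)\ge\lfloor\log_2n\rfloor/(4\lambda_n)$, but the classes are asymptotically Gaussian.*

The main difficulty in Theorem 3.1 (i) is that the smoothed perturbations may span a space of dimension almost $n$, with no dyadic or product structure. We Poissonize and apply a Gaussian approximation that does not depend on the dimension. The following standard argument, see [6, 14, 15], bounds the cost of Poissonization.

**Lemma 3.3.** *Suppose that for each integer $m\in[n/2,n]$ there is an estimator $\widehat f_m$ based on $m$ observations, with finitely many values in $\mathcal F$, such that $\sup_f\mathbb E_fh(\widehat f_m,f)\le\eta$. Then $\Delta(\mathcal E_n(\mathcal F),\mathcal P_n(\mathcal F))\le n^{1/4}\eta+4/n$.*

*Proof.* The Poisson experiment is equivalent to observing $X_1,\dots,X_N$ with an independent $N\sim\operatorname{Poisson}(n)$. In either direction, discard surplus observations, or draw the missing ones from the estimator based on the available ones. Given $N$ and the available data, the total variation error is at most $|N-n|^{1/2}h(\widehat f,f)$. It remains to note that $\mathbb E|N-n|^{1/2}\le n^{1/4}$ and $\mathbb P(N<n/2)\le4/n$. ∎

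### 3.1 Global experiments

For a global approximation, the kernel has to work on the neighborhood that the pilot leaves unresolved. Set
$$\mathcal U_n(f_0,r)=\{f-f_0:f\in\mathcal F,\ \|f-f_0\|\le r/\sqrt n\}.$$

**Theorem 3.4.** *Let $\mathcal F\subseteq\mathcal D(A)$ and $0<\delta\le1\le R$. Assume that for all $f_0\in\mathcal F$ and $r\ge R$, every $\delta/\sqrt n$-separated subset of $\mathcal U_n(f_0,r)$ has at most $\exp(r^2/(128A))$ elements. With $v=\sup_{f_0\in\mathcal F}v_n(\mathcal U_n(f_0,R),\delta)$,*
$$\Delta(\mathcal E_n(\mathcal F),\mathcal G_n(\mathcal F))\le C\big(\delta+R^{-2}+Rn^{-1/4}+R^3v^{1/12}\big).$$

If the covering numbers of $\mathcal F$ are polynomial, we can take $R^2\asymp\log n$. Equivalence then follows if $v$ decays like a power of $n$ for each fixed $\delta$. The theorem is designed for classes of small entropy. Its exponents are not optimized, and it does not recover the full range of [15].

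### 3.2 Structural constraints: metric dimension

We use the notion of dimension introduced in [12].

**Definition 3.5.** The metric dimension $D(\mathcal F)$ is the smallest $D$ such that, for every $r>0$, each subset of $\mathcal F$ with Hellinger diameter at most $2r$ is covered by at most $2^D$ sets of diameter at most $r$.

The example behind Proposition 3.2 (i) has only two densities, so a Lindeberg-type condition is needed as well. We use
$$\|f-f'\|_\infty\le B_n\|f-f'\|\quad\text{for all }f,f'\in\mathcal F_n,\qquad B_n=n^{o(1)}.\tag{3.1}$$

**Theorem 3.6 (Dimension threshold).** *Let $\varepsilon\in(0,1)$.*

*(i) If $\mathcal F_n\subseteq\mathcal D(A)$ satisfies (3.1) and $D(\mathcal F_n)\le(2-\varepsilon)\log n/\log\log n$, then $\Delta(\mathcal E_n(\mathcal F_n),\mathcal G_n(\mathcal F_n))\to0$.*

*(ii) There are finite classes $\mathcal F_n\subseteq\mathcal D(2)$ on $[0,1]$, satisfying (3.1) with bounded $B_n$, such that $D(\mathcal F_n)\le(2+\varepsilon)\log n/\log\log n$ for large $n$ and*
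$$\liminf_{n\to\infty}\Delta(\mathcal E_n(\mathcal F_n),\mathcal G_n(\mathcal F_n))\ge\Phi(2)-\tfrac12>0.47.$$

The threshold has a simple interpretation. The pilot leaves a ball of radius about $\sqrt{\log n/n}$, which can contain about $(\log n)^{D/2}$ densities that are $n^{-1/2}$-separated. If these point in orthogonal directions, a kernel with small variance exists only while their number is below $n$. In contrast, the classes of Nussbaum's theorem have dimension of order $n^{1/(2\beta+1)}$ at the estimation scale. That theorem therefore depends on more than the size of Hölder balls.

Part (ii) concerns the white noise model. The negative results in the next section exclude all Gaussian shift experiments.

## 4 Examples of density classes with small entropy

We first put Theorem 3.1 (ii) in a form that is easy to check.

**Lemma 4.1.** *Let $\mathcal F\subseteq\mathcal D(A)$ be asymptotically Gaussian and $f_0\in\mathcal F$. Let $U_n$ be a random element of $\mathcal F-f_0$ with $\sup\|U_n\|=O(n^{-1/2})$ and $s_n:=\mathbb E\|U_n\|^2\asymp1/n$. Assume that*
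$$\mathbb E\langle U_n,q\rangle^2\le\frac{s_n}{k_n}\|q\|^2\quad\text{for all }q\in L^2(\mu),\qquad\sup\|U_n-\Pi_nU_n\|^2\le\frac{s_n}{16},$$
*where the cells of $\Pi_n$ have measure at least $1/J_n$. Then $k_n\le8A^3n\log(1+AJ_n/n)$ for all large $n$.*

In the examples, $\mu$ is Lebesgue measure on $[0,1]^d$.

**Plane waves:** For $\beta>0$ and $0<c_0\le1/2$, let
$$\mathcal W_\beta=\big\{1+a\cos(2\pi\langle j,x\rangle):j\in\{1,2,\dots\}^d,\ |a|\le c_0|j|^{-\beta}\big\}.$$
Discretizing $a$ for $|j|\le\eta^{-1/\beta}$ covers this class by $O(\eta^{-1-d/\beta})$ balls of radius $\eta$ in supremum norm. Its entropy is therefore logarithmic, and it is a Donsker class for all $\beta$ and $d$.

**Theorem 4.2.** *If $\beta>d/2$, then $\Delta(\mathcal E_n(\mathcal W_\beta),\mathcal G_n(\mathcal W_\beta))\to0$. If $\beta\le d/2$, then $\mathcal W_\beta$ is not asymptotically Gaussian.*

**Single-index densities:** Consider densities $g(\langle w,x\rangle)$ with $|w|=1$ and $g$ in a $\beta$-Hölder ball around the constant $1$. Their entropy has the same order as that of a univariate Hölder ball. For $\omega\ge1$, the Hölder norm of $a\cos(\omega\,\cdot)$ is $O(|a|\omega^\beta)$, so the class contains $\mathcal W_\beta$ for small $c_0$. It is thus not asymptotically Gaussian if $\beta\le d/2$, and neither is any compositional class containing it.

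The risk bound in [5] contains the term $(\log n/n)^{2\beta/d}$, which comes from the bias of the kernel and involves the ambient dimension. For Gaussian approximation, the corresponding restriction cannot be avoided by any other conversion of the data.

**Shallow networks:** Let $\sigma(y)=\max(y,0)$, and fix $m\ge4$ and $Q\ge3$. Let $\mathcal S_d$ consist of all densities in $\mathcal D(2)$ of the form
$$a_0+\sum_{i=1}^ma_i\,\sigma(\langle w_i,x\rangle-b_i),$$
with all parameters bounded in absolute value by $Q$. This model is Lipschitz in a finite number of parameters.

**Theorem 4.3.** *If $d\le2$, then $\Delta(\mathcal E_n(\mathcal S_d),\mathcal G_n(\mathcal S_d))\to0$. If $d\ge3$, then $\mathcal S_d$ is not asymptotically Gaussian.*

## 5 Related literature

Localization by sample splitting, combined with Poissonization, is the standard route to global equivalence [15]. Constructive versions and rates were obtained in [6, 8, 16], using bin counts and Haar expansions on the unit interval. For regression with Gaussian errors, Reiß [18] gives sufficient conditions in terms of approximation spaces. These are the closest analogue of Theorem 3.1 (i), but there the noise is Gaussian from the start. Additive regression has recently been treated in [10]. Zou and Reeves [22] compare posterior inference in non-Gaussian and Gaussian models, whereas we ask for a comparison over all bounded decision problems.

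The nonequivalence results [7, 17] concern low smoothness and small densities, respectively. From Brown and Zhang [7] we borrow the idea of separating experiments by a decision with very many coordinates. Their parameter set has exponentially many elements, while polynomially many suffice here. We are not aware of an earlier necessary condition for general classes like Theorem 3.1 (ii). Lower bounds for linear approximation through orthogonal families, as in Lemma 4.1, are classical, see for instance [2].

Lemma 6.1 uses the generator form of Stein's method [1, 9]. Moving derivatives onto an added Gaussian vector follows Bonis [4], and a related Wasserstein bound with explicit dimension is due to Zhai [21]. Inequality (6.1) is the familiar bound of a mean by relative entropy, a special case of [19].

## 6 Proofs for Section 3

The next two lemmas are proved in Section 8.

**Lemma 6.1.** *Let $\nu$ be a finite measure on $\mathcal X$, and let $\varphi$ be a measurable map into a separable Hilbert space with $|\varphi(x)|\le\gamma\le1$. Put $g_\theta=\langle\theta,\varphi(\cdot)\rangle$, and consider parameters with $|\theta|\le1$ and $\int g_\theta^2d\nu\le1$. The Le Cam distance between observing a Poisson process with intensity $e^{g_\theta}\nu$ and observing $g_\theta\,d\nu+dW_\nu$, with $W_\nu$ white noise on $(\mathcal X,\nu)$, is at most $46\gamma^{1/6}$.*

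**Lemma 6.2.** *Under the assumptions of Theorem 3.1 (ii), $\sup_{u\in\mathcal U_n}n\int u^4d\mu\to0$. Moreover, a sample $X_1,\dots,X_n$ from $f_0=f_{0,n}$ can be coupled with a standard normal sequence $Z$ such that*
$$\sup_{u\in\mathcal U_n}\inf_{\theta\in\ell^2}\mathbb E\big(S(u)-\langle\theta,Z\rangle\big)^2\to0,\qquad S(u):=\sum_{i=1}^n\frac{u(X_i)}{f_0(X_i)}-n\int u\,d\mu.$$

**Proposition 6.3.** *Let $\mathcal F\subseteq\mathcal D(A)$, $f_0\in\mathcal F$ and $0<\delta\le1\le R$, and suppose that $\|f-f_0\|\le R/\sqrt n$ on $\mathcal F$. For $0<t\le n$,*
$$\Delta(\mathcal P_t(\mathcal F),\mathcal G_t(\mathcal F))\le C\big(\delta+R^3v_n(\mathcal F-f_0,\delta)^{1/12}\big).$$

*Proof.* Let $K$ have bias at most $\delta/\sqrt n$ and satisfy $\|K(x,\cdot)\|^2\le nv$. We may assume that $\gamma:=AR\sqrt v\le1$, since otherwise the bound is trivial. Define
$$\theta_f=\frac{\sqrt n\,(f-f_0)}{R},\qquad\varphi(x)=\frac{R\,K(x,\cdot)}{\sqrt n\,f_0(x)},\qquad g_f=\langle\theta_f,\varphi\rangle=\frac{K(f-f_0)}{f_0}.$$
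Then $\|\theta_f\|\le1$, $\|\varphi(x)\|\le\gamma$ and $\|g_f\|\le2AR/\sqrt n$. Since $|g_f|\le\gamma$ and $|e^y-1-y|\le y^2$ for $|y|\le1$,
$$\big\|\sqrt f-\sqrt{f_0e^{g_f}}\big\|+\big\|2\sqrt f-(2+g_f)\sqrt{f_0}\big\|\le\frac{C(\delta+R\gamma)}{\sqrt n}.$$
At a cost of $C(\delta+R\gamma)$, we can thus replace the Poisson intensity by $tf_0e^{g_f}\mu$ and the Gaussian drift by $(2+g_f)\sqrt{f_0}$.

The resulting experiments are equivalent to those in Lemma 6.1 with $\nu=tf_0\mu$, except that only $\int g_f^2d\nu\le b:=\lceil4A^3R^2\rceil$ is known. By sufficiency of the sum, each is equivalent to $b$ independent copies of the same experiment with $\nu/b$ in place of $\nu$. The Le Cam distance is subadditive over products, so their distance is at most $46b\gamma^{1/6}\le CR^3v^{1/12}$. The term $R\gamma$ obeys the same bound. Taking the infimum over $K$ completes the proof. ∎

### 6.1 Proof of Theorem 3.1

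*(i)* Lemma 3.3 with the constant estimator $f_{0,n}$ gives $\Delta(\mathcal E_n,\mathcal P_n)\to0$. Proposition 6.3 gives $\limsup_n\Delta(\mathcal P_n,\mathcal G_n)\le C\delta$ for every $\delta\in(0,1]$.

*(ii)* We work with the coupling of Lemma 6.2 and obtain the kernel by regressing an undersmoothed histogram on $Z$.

Define $\Theta:L^2(\mu)\to\ell^2$ by $\Theta u=\mathbb E[S(u)Z]$. Bessel's inequality gives $|\Theta u|^2\le\mathbb ES(u)^2\le An\|u\|^2$. The variable $\langle\Theta u,Z\rangle$ is the orthogonal projection of $S(u)$ onto the closed span of the coordinates of $Z$. Hence the centered residuals $\rho(u)=S(u)-\langle\Theta u,Z\rangle$ satisfy
$$\delta_n^2:=A\sup_{u\in\mathcal U_n}\mathbb E\rho(u)^2\to0.$$

Take a partition with cells of measure at least $1/J$ and $\sup_{u\in\mathcal U_n}\|u-\Pi u\|\le\delta/\sqrt n$. If $x$ lies in the cell $I$, and $N_I$ is the number of observations in $I$, set
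$$\widehat f(x)=\frac{N_I}{n\mu(I)},\qquad\varphi(x)=\mathbb E[\widehat f(x)Z],\qquad K(x,\cdot)=\Theta^*\varphi(x).$$

*Variance.* Let $p=\int_If_0\,d\mu$ and $\omega=N_I/(np)$. Then $\mathbb E\omega=1$ and $\mathbb E\omega^2\le1+1/(np)\le1+AJ/n$. For a unit vector $e\in\ell^2$ and $s>0$, the entropy inequality and Jensen's inequality give
$$s\,\mathbb E[\omega\langle e,Z\rangle]\le\mathbb E[\omega\log\omega]+\log\mathbb E\exp(s\langle e,Z\rangle)\le\log\mathbb E\omega^2+s^2/2.$$
Optimizing over $s$ and $e$ yields
$$|\mathbb E[\omega Z]|^2\le2\log(1+AJ/n).\tag{6.1}$$
Since $\varphi(x)=(p/\mu(I))\,\mathbb E[\omega Z]$ and $p\le A\mu(I)$,
$$\|K(x,\cdot)\|^2/n\le A|\varphi(x)|^2\le2A^3\log(1+AJ/n).$$

*Bias.* Let $u\in\mathcal U_n$. As $\int u\,d\mu=0$, independence of the observations gives $\mathbb E[\widehat f(x)S(u)]=\Pi u(x)$. Also, $\mathbb E[\widehat f(x)\langle\Theta u,Z\rangle]=Ku(x)$. Therefore $q:=\Pi u-Ku=\mathbb E[\widehat f(\cdot)\rho(u)]$. This function is constant on the cells, so
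$$\|q\|^2=\mathbb E\Big[\rho(u)\,\frac1n\sum_{i=1}^nq(X_i)\Big]\le\sqrt{\mathbb E\rho(u)^2}\,\sqrt{\frac An}\,\|q\|,$$
where we used that $\rho(u)$ is centered. Thus $\|q\|\le\delta_n/\sqrt n$ and $\|u-Ku\|\le(\delta+\delta_n)/\sqrt n$. Taking the infimum over partitions proves the claim. ∎

### 6.2 Proof of Proposition 3.2

Let $r_1,\dots,r_q$ be the first $q$ Rademacher functions, rescaled to $I=[0,\lambda/n]$ and extended by zero. Put $u_j=r_j/\sqrt\lambda$, $f_{0,n}=1$ and $\mathcal F_n=\{1,1+u_1,\dots,1+u_q\}$. The $u_j$ are orthogonal with $\|u_j\|^2=1/n$, and $J_n(\mathcal U_n,0)\le n2^q/\lambda$ for large $n$.

For (i), take $q=1$. Projection onto $u_1$ gives $v_n(\mathcal U_n,0)\le1/\lambda$. As $n\int u_1^4\,d\mu=1/\lambda$, Lemma 6.2 excludes a Gaussian approximation.

For (ii), take $q=\lfloor\log_2n\rfloor$ and $\lambda=\lambda_n$. Suppose that $K$ has bias at most $1/(2\sqrt n)$ and $\|K(x,\cdot)\|^2\le nv$. By Bessel's inequality,
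$$\frac q{4n}\le\int_I\sum_j(Ku_j)^2\,d\mu\le\frac{\lambda v}n,$$
which is the claimed lower bound.

Under $f=1$, the number $N$ of observations in $I$ satisfies $N/\lambda\to1$ in probability. Given $N$, the variables $T_j=\sum_ir_j(X_i)$ are independent sums of $N$ random signs. Randomized quantile transforms give independent standard normal $\xi_j$ with $T_j/\sqrt\lambda-\xi_j\to0$ in probability. The likelihood ratios satisfy
$$\log L_j=T_j/\sqrt\lambda-N/(2\lambda)+O(N\lambda^{-3/2}).$$
Both $L_j$ and $e^{\xi_j-1/2}$ have mean one, so $\mathbb E|L_j-e^{\xi_j-1/2}|\to0$. By symmetry, this is uniform in $j$. All Bayes risks are therefore uniformly close to those of the Gaussian shift with means $0,e_1,\dots,e_q$. ∎

### 6.3 Proof of Theorem 3.4

Let $\mathcal F'$ be a maximal $\delta/\sqrt n$-separated subset of $\mathcal F$. It is finite by assumption. By (1.1) and (2.1), replacing $\mathcal F$ by $\mathcal F'$ changes the Le Cam distance by at most $C\delta$.

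Let $\widehat f$ be a maximum likelihood estimator over $\mathcal F'$ in any of the three models, with sample size at least $n/2$. The probability $\mathbb P_f(\widehat f=f')$ is at most the Hellinger affinity, and hence at most $\exp(-n\|f-f'\|^2/(16A))$. For $i\ge0$, the union bound gives
$$\mathbb P_f\big(2^iR<\sqrt n\|\widehat f-f\|\le2^{i+1}R\big)\le\exp\Big(-\frac{4^iR^2}{32A}\Big)\le\frac{32A}{4^iR^2}.$$
Summing over $i$, we obtain
$$\mathbb P_f\big(\|\widehat f-f\|>R/\sqrt n\big)\le CR^{-2},\qquad\mathbb E_fh(\widehat f,f)\le CR/\sqrt n.\tag{6.2}$$
Lemma 3.3 now yields $\Delta(\mathcal E_n(\mathcal F'),\mathcal P_n(\mathcal F'))\le CRn^{-1/4}$.

Let $\mathcal H$ be either $\mathcal P_{n/2}(\mathcal F')$ or $\mathcal G_{n/2}(\mathcal F')$. To compare $\mathcal H\otimes\mathcal P_{n/2}$ with $\mathcal H\otimes\mathcal G_{n/2}$, keep the first observation and compute $\widehat f$ from it. To the second observation, apply the Markov kernel that Proposition 6.3 provides for the ball of radius $R/\sqrt n$ around $\widehat f$. By independence and (6.2),
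$$\Delta(\mathcal H\otimes\mathcal P_{n/2},\mathcal H\otimes\mathcal G_{n/2})\le C(\delta+R^3v^{1/12}+R^{-2}).$$
Using both choices of $\mathcal H$ leads from $\mathcal P_{n/2}\otimes\mathcal P_{n/2}$ to $\mathcal G_{n/2}\otimes\mathcal G_{n/2}$. These are equivalent to $\mathcal P_n$ and $\mathcal G_n$. ∎

### 6.4 Proof of Theorem 3.6

*(i)* Fix $\delta\in(0,1]$ and write $D=D(\mathcal F_n)$. By (1.1) and repeated use of Definition 3.5, a $\delta/\sqrt n$-separated subset of $\mathcal U_n(f_0,r)$, $r\ge1$, has at most $(4Ar/\delta)^D$ elements. For $R^2=128A\log n$,
$$(8AR/\delta)^D\le n^{1-\varepsilon/2+o(1)}.$$
As $r^{-2}\log(4Ar/\delta)$ is decreasing on $[1,\infty)$, the packing assumption of Theorem 3.4 holds for large $n$.

Let $u_1,\dots,u_k$ be a maximal $\delta/(2\sqrt n)$-separated subset of $\mathcal U_n(f_0,R)$, so that $k\le n^{1-\varepsilon/2+o(1)}$. Define
$$V=\sum_{j=1}^ku_j\otimes u_j,\qquad\lambda=\delta^2/n,\qquad K=V(V+\lambda)^{-1}.$$
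Since $y/(y+\lambda)^2\le1/(4\lambda)$ for $y\ge0$,
$$\sum_j\langle u_j,(V+\lambda)^{-1}q\rangle^2\le\frac{\|q\|^2}{4\lambda}\quad\text{for all }q\in L^2(\mu).\tag{6.3}$$
The operator $\mathrm{Id}-K=\lambda(V+\lambda)^{-1}$ is a contraction, and (6.3) gives $\|u_j-Ku_j\|\le\sqrt\lambda/2$. Hence the bias on all of $\mathcal U_n(f_0,R)$ is at most $\delta/\sqrt n$.

Furthermore, $Kq(x)=\sum_ju_j(x)\langle u_j,(V+\lambda)^{-1}q\rangle$. By the Cauchy–Schwarz inequality, (6.3) and (3.1),
$$\frac{\|K(x,\cdot)\|^2}{n}\le\frac{\sum_ju_j(x)^2}{4n\lambda}\le\frac{kB_n^2R^2}{4\delta^2n}\le n^{-\varepsilon/2+o(1)}.$$
Theorem 3.4 gives $\limsup_n\Delta\le C\delta$, and $\delta$ was arbitrary.

*(ii)* Let $D=\lfloor(2+\varepsilon)\log n/\log\log n\rfloor$, and let $H$ be the largest integer with $4^H\le\log n/\log\log n$. A rooted $2^D$-ary tree of depth $H$ has
$$M=2^{DH}=n^{1+\varepsilon/2+o(1)}$$
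leaves. For a leaf $j$, let $j_1=j,j_2,\dots,j_H$ be the nodes on its path to the root, with the root excluded.

Assign a Walsh function $\chi_w$ to every non-root node $w$, and a further Walsh function $\psi_j$ to every leaf $j$, all distinct and nonconstant. At most $3M$ functions are needed, so they can be chosen constant on a common partition into at most $6M$ intervals. For a leaf $j$ and $s\in\{-1,1\}$, define
$$\sqrt{f_{j,s}}=c+\frac1{\sqrt n}\Big(s\psi_j+\sum_{i=1}^H2^{i+1}\chi_{j_i}\Big).$$
Here $c=\sqrt{1-(1+R^2)/n}$ and $R^2=\sum_{i=1}^H4^{i+1}=o(\log n)$. For large $n$, these functions are densities in $\mathcal D(2)$.

*Dimension.* Two densities with the same leaf have $nh^2=d_0^2:=4$. If the paths of two leaves differ exactly for $i\le m$, then $nh^2=d_m^2:=2+2\sum_{i\le m}4^{i+1}$. We have $d_m\ge2d_{m-1}$ for $m\ge1$. A set of diameter $d_m/\sqrt n$ splits, according to $j_m$, into at most $2^D$ sets of diameter at most $d_{m-1}/\sqrt n$. A set of diameter $d_0/\sqrt n$ has two elements. Hence the dimension is at most $D$. The corresponding supremum distances are at most $C2^m/\sqrt n$, which gives (3.1) with bounded $B_n$.

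*Decision problem.* Put the uniform prior on $(j,s)$. The actions are the vectors $a\in\{-1,1\}^M$ of the form
$$a_j=\operatorname{sign}\sum_{i=1}^n\psi_j(x_i)\quad\text{for some }x_1,\dots,x_n\in[0,1],$$
with $\operatorname{sign}0=1$. There are at most $(6M)^n$ of them. The loss is $\mathbf 1\{a_j\ne s\}$.

In $\mathcal E_n$, choose $x_i=X_i$. Under $f_{j,s}$, the signs $\psi_j(X_i)$ have mean $2cs/\sqrt n+O(R^2/n)$. By the central limit theorem, the risk tends to $1-\Phi(2)$, uniformly in $(j,s)$.

In $\mathcal G_n$, the independent coordinates $\sqrt n\int\chi_w\,dY$ and $\xi_j=\sqrt n\int\psi_j\,dY$ are sufficient. Their likelihood ratio with respect to the standard normal law is $L_je^{2s\xi_j-2}$. Here $L_j$ depends only on the first group of coordinates, and $\mathbb EL_j^2=e^{4R^2}$. With expectations under the standard normal law, the Bayes risk is
$$\frac12-\frac{e^{-2}}{2M}\,\mathbb E\max_a\sum_ja_jL_j\sinh(2\xi_j).$$
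Given all $L_j$ and $|\xi_j|$, the signs of the $\xi_j$ are independent and symmetric. The sub-Gaussian maximal inequality and Jensen's inequality bound the subtracted term by
$$\frac CM\sqrt{n\log(6M)}\,\sqrt{Me^{4R^2}}=n^{-\varepsilon/4+o(1)}.$$
The Bayes risk thus tends to $1/2$, and the randomization criterion gives the result. ∎

## 7 Proofs for Section 4

*Proof of Lemma 4.1.* Apply Theorem 3.1 (ii) to the class consisting of $f_0$ and the values of $f_0+U_n$, with $\delta=\sqrt{ns_n}/4$. For large $n$ we have $\delta_n\le\delta$, so the smoothing variance at level $2\delta$ is at most $2A^3\log(1+AJ_n/n)$.

On the other hand, if $K$ has bias at most $2\delta/\sqrt n=\sqrt{s_n}/2$ and $\|K(x,\cdot)\|^2\le nv$, then
$$\frac{s_n}4\le\mathbb E\|KU_n\|^2=\int\mathbb E\langle U_n,K(x,\cdot)\rangle^2\,\mu(dx)\le\frac{s_n\,nv}{k_n}.$$
Hence $v\ge k_n/(4n)$. ∎

In both examples we apply the lemma with $f_0=1$. For every fixed $M$, we construct $U_n$ with $k_n\ge Mn/C$ and $J_n\le Ck_n$, where $C$ does not depend on $M$. This excludes a Gaussian approximation, because $y\le8A^3\log(1+ACy)$ fails for all large $y$.

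*Proof of Theorem 4.2.* Let $\beta\le d/2$. Put $m=\lceil(Mn)^{1/d}\rceil$ and $a=c_0(\sqrt d\,m)^{-d/2}$, and let $U_n=a\cos(2\pi\langle j,\cdot\rangle)$ with $j$ uniform on $\{1,\dots,m\}^d$. Then $1+U_n\in\mathcal W_\beta$ and $s_n=a^2/2\asymp1/n$. By orthogonality, we can take $k_n=m^d$. On a cube of side $1/(36dm)$, the oscillation of $U_n$ is at most $2\pi a/36\le\sqrt{s_n}/4$. Thus $J_n=(36d)^dk_n$ is admissible.

Let $\beta>d/2$ and fix $\delta\in(0,1]$. Project onto the cosines with $|j|\le(\sqrt n/\delta)^{1/\beta}$. The bias on any difference of two elements of $\mathcal W_\beta$ is at most $\delta/\sqrt n$, and $\sup_x\|K(x,\cdot)\|^2/n=O(n^{d/(2\beta)-1})$. Apply Theorem 3.4 with $R^2\asymp\log n$, and then let $\delta\to0$. ∎

*Proof of Theorem 4.3.* Let $d\le2$. Project onto the functions that are affine on each cube of a grid with side $b=1/\lceil n^{2/5}\rceil$. A neuron is affine on all cubes except those meeting one hyperplane. These have total volume $O(b)$, and the approximation error on them is $O(b)$. Hence the bias is $O(b^{3/2})=o(n^{-1/2})$, while
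$$\sup_x\|K(x,\cdot)\|^2/n=O(b^{-d}/n)=O(n^{-1/5}).$$
The covering numbers of $\mathcal S_d$ are polynomial, so Theorem 3.4 applies as before.

Let $d\ge3$. We use only the first three coordinates, and may therefore assume that $d=3$. The function
$$\psi(y)=\sigma(y)-3\sigma(y-1)+3\sigma(y-2)-\sigma(y-3)$$
is $2$-Lipschitz and supported on $[0,3]$. It satisfies $|\psi|\le1$, $\int\psi=0$ and $\int\psi^2=1$. Let $t=(Mn)^{-1/3}$, draw $(w,b)$ uniformly from $S^2\times[-2,2]$, and set
$$g(x)=t\,\psi\Big(\frac{\langle w,x\rangle-b}t\Big),\qquad U_n=g-\int g\,d\mu.$$
For large $n$, we have $1+U_n\in\mathcal S_3$. The function $g$ is supported on a slab of volume $O(t)$, so $\|g\|^2\le Ct^3$ and $|\int g\,d\mu|\le Ct^2$. Integrating first over $b$ gives $s_n=t^3/4+O(t^4)$.

Extend $q\in L^2([0,1]^3)$ by zero. For fixed $w$, the Fourier transform of $b\mapsto\langle g,q\rangle$ at $\tau$ has modulus $t^2|\widehat\psi(t\tau)|\,|\widehat q(\tau w)|$. Because $\int\psi=0$, we have $|\widehat\psi(y)|\le C|y|$. Plancherel's identity and polar coordinates in $\mathbb R^3$ yield
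$$\mathbb E\langle g,q\rangle^2\le Ct^6\int_{S^2}\int_{\mathbb R}\tau^2|\widehat q(\tau w)|^2\,d\tau\,dw\le Ct^6\|q\|^2.$$
The same bound holds for $U_n$, since $\langle U_n,q\rangle=\langle g,q-\int q\,d\mu\rangle$. We can thus take $k_n=t^{-3}/C=Mn/C$.

Finally, averaging over cubes of side at most $\eta t$, with $\eta\le1$, gives $\|U_n-\Pi_nU_n\|^2\le C\eta^2t^3$. This is at most $s_n/16$ for a small absolute constant $\eta$. Hence $J_n\le Ck_n$. ∎

## 8 Proofs for Section 6

*Proof of Lemma 6.1.* Fix parameters $\theta_1,\dots,\theta_k$ with prior weights $\pi_j>0$, and write $g_j=g_{\theta_j}$. Define
$$w(x)=\big(\sqrt{\pi_j}\,g_j(x)\big)_{j\le k},\qquad\Sigma=\int ww^\top d\nu,\qquad\Gamma_{ij}=\sqrt{\pi_i\pi_j}\,\langle\theta_i,\theta_j\rangle.$$
Then $\operatorname{tr}\Sigma\le1$, $\operatorname{tr}\Gamma\le1$ and $w(x)w(x)^\top\preceq\gamma^2\Gamma$. Let $N$ be a Poisson process with intensity $\nu$, put $S=\int w\,d(N-\nu)$, and let $S'\sim\mathcal N(0,\Sigma)$. We first show that every $1$-Lipschitz function $F$ satisfies
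$$|\mathbb EF(S)-\mathbb EF(S')|\le4\gamma^{1/3}.\tag{8.1}$$

By mollification, we may assume that $F$ is smooth with bounded derivatives. Put $\eta=\gamma^{1/3}$ and $B=\eta^2(\Sigma+\Gamma)$. After restricting to its range, $B$ is invertible. The vectors $z(x)=B^{-1/2}w(x)$ satisfy
$$|z(x)|\le\gamma/\eta\le1,\qquad\int zz^\top d\nu\preceq\eta^{-2}\,\mathrm{Id}.\tag{8.2}$$
With an independent standard normal vector $Z$, set $Y=S+B^{1/2}Z$ and $Y'=S'+B^{1/2}Z$. This changes each expectation in (8.1) by at most $\sqrt{\operatorname{tr}B}\le\sqrt2\,\eta$.

The function
$$\Psi(y)=\int_0^\infty\Big(\mathbb EF\big(e^{-s}y+\sqrt{1-e^{-2s}}\,Y'\big)-\mathbb EF(Y')\Big)\,ds$$
has $|\nabla\Psi|\le1$ and bounded second derivatives. It solves Stein's equation
$$F(y)-\mathbb EF(Y')=y\cdot\nabla\Psi(y)-\operatorname{tr}\big((\Sigma+B)\nabla^2\Psi(y)\big).$$
Gaussian integration by parts gives $\mathbb E[B^{1/2}Z\cdot\nabla\Psi(Y)]=\mathbb E\operatorname{tr}(B\nabla^2\Psi(Y))$. For the Poisson part we use the Mecke formula $\mathbb E\int G(x,N)\,N(dx)=\int\mathbb EG(x,N+\delta_x)\,\nu(dx)$, see [11, Theorem 4.1]. Together they yield
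$$\mathbb EF(Y)-\mathbb EF(Y')=\int w\cdot\mathbb E\big[\nabla\Psi(Y+w)-\nabla\Psi(Y)-\nabla^2\Psi(Y)w\big]\,d\nu.$$

Shifting $Y$ by $w(x)$ is the same as shifting $Z$ by $z(x)$. By a Gaussian change of measure and another integration by parts, the right side equals $\mathbb E[\nabla\Psi(Y)\cdot\rho]$, where
$$\rho=\int w(x)\,e_x\,\nu(dx),\qquad e_x=e^{z(x)\cdot Z-|z(x)|^2/2}-1-z(x)\cdot Z.$$
With $a=z(x)\cdot z(x')\in[-1,1]$, we have $\mathbb E[e_xe_{x'}]=e^a-1-a\in[0,a^2]$. Using $2|w(x)\cdot w(x')|\le|w(x)|^2+|w(x')|^2$ and (8.2),
$$\mathbb E|\rho|^2\le\iint|w(x)|^2\big(z(x)\cdot z(x')\big)^2\,\nu(dx')\,\nu(dx)\le\frac{\gamma^2}{\eta^4}=\eta^2.$$
Thus $|\mathbb EF(Y)-\mathbb EF(Y')|\le\eta$. Since $1+2\sqrt2\le4$, this proves (8.1).

We now compare Bayes risks. Relative to $g=0$, the log-likelihood ratios in the two experiments are
$$\Lambda_j=\frac{S_j}{\sqrt{\pi_j}}-\int(e^{g_j}-1-g_j)\,d\nu,\qquad\Lambda_j'=\frac{S_j'}{\sqrt{\pi_j}}-\frac12\int g_j^2\,d\nu.$$
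Their deterministic parts differ by at most $\int|g_j|^3d\nu\le\gamma$. Moreover,
$$\mathbb Ee^{2\Lambda_j}=\exp\int(e^{g_j}-1)^2d\nu\le e^3,\qquad\mathbb Ee^{2\Lambda_j'}\le e.$$

For a loss $\ell$ with values in $[0,1]$, the Poisson Bayes risk is $\mathbb E\min_a\sum_j\pi_j\ell(j,a)e^{\Lambda_j}$, and similarly in the Gaussian case. Truncating the likelihood ratios at $T$ changes each risk by at most $e^3/T$. After truncation, the integrand is a $T$-Lipschitz function of $S$, because $\sum_j\sqrt{\pi_j}\,|y_j|\le|y|$. By (8.1), the Bayes risks differ by at most
$$2e^3/T+T\gamma+4T\gamma^{1/3}.$$
Choose $T=\gamma^{-1/6}$ and apply the randomization criterion. ∎

*Proof of Lemma 6.2.* Let $P_f$ be the law of the sample and $Q_f$ the law of $\theta_f+Z$. We may assume that $\theta_{f_0}=0$. There are Markov kernels in both directions with total variation error at most $\varepsilon_n\to0$. Apply the kernel from $(Q_f)$ to $(P_f)$ to $Z$, and call the output $X'$. By maximal coupling, we can construct $X=(X_1,\dots,X_n)\sim P_{f_0}$ with $\mathbb P(X\ne X')\le\varepsilon_n$. This coupling does not depend on $f$, so it suffices to prove the claims along an arbitrary sequence $f=f_n\in\mathcal F_n$.

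Put $\ell=\log(f/f_0)$ and
$$L=\exp\sum_{i=1}^n\ell(X_i),\qquad L'=\exp\big(\langle\theta_f,Z\rangle-|\theta_f|^2/2\big).$$
The function $\ell$ is uniformly bounded, and $|\mathbb E\ell(X_1)|+\mathbb E\ell(X_1)^2=O(1/n)$. Hence $\mathbb EL^s=O(1)$ for every real $s$, and $\mathbb E\sqrt L$ is bounded away from zero.

The Hellinger affinity cannot decrease under a Markov kernel and is uniformly continuous in total variation. Using both kernels, we obtain
$$\mathbb E\sqrt L-\mathbb E\sqrt{L'}\to0.\tag{8.3}$$
Since $\mathbb E\sqrt{L'}=e^{-|\theta_f|^2/8}$, the sequence $|\theta_f|$ is bounded. Thus $\mathbb E(L')^s=O(1)$ for every real $s$ as well.

Let $G$ be measurable with $|G|\le1$. Then $\mathbb E[L'G(X')]$ is the expectation of $G$ under the randomization of $Q_f$, and $\mathbb E[LG(X)]$ is its expectation under $P_f$. Therefore
$$|\mathbb E[(L'-L)G(X)]|\le2\varepsilon_n+2\sqrt{\varepsilon_n\,\mathbb E(L')^2}\to0.$$
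Apply this to $L^{-1/2}$ truncated at a fixed level $T$. The truncation error is at most $\mathbb E[(L+L')L^{-1}]/T=O(1/T)$. Letting first $n$ and then $T$ tend to infinity gives $\mathbb E[L'L^{-1/2}]-\mathbb E\sqrt L\to0$. Together with (8.3),
$$\mathbb E\Big[\sqrt L\,\big(\sqrt{L'/L}-1\big)^2\Big]=\mathbb E[L'L^{-1/2}]-2\,\mathbb E\sqrt{L'}+\mathbb E\sqrt L\to0.$$

As $1/L$ is tight, $\log L-\log L'\to0$ in probability. By the moment bounds, the convergence also holds in $L^4$. After centering,
$$\log L-\mathbb E\log L-\langle\theta_f,Z\rangle\to0\quad\text{in }L^4.\tag{8.4}$$
In particular, the fourth cumulant of $\log L$ tends to zero. It equals $n\,\mathbb E\ell(X_1)^4+O(1/n)$, so $n\,\mathbb E\ell(X_1)^4\to0$. This gives the first claim.

Finally, $(f-f_0)/f_0=\ell+O(\ell^2)$ implies
$$\operatorname{Var}\big(S(f-f_0)-\log L\big)\le Cn\,\mathbb E\ell(X_1)^4\to0.$$
Combined with (8.4), this proves the second claim. ∎
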